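\documentclass{epl}
\usepackage{amsmath,amssymb}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\uu}{\mathbf{u}}

\title{\bf Extinction of evaporative convection at large Biot number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{47.54.+r}{Pattern selection; pattern formation}
\pacs{47.20.Dr}{Surface-tension-driven instability}

\begin{document}
\maketitle

\begin{abstract}
We give a nonlinear theory of the threshold below which a liquid layer, cooled by its own evaporation, cannot sustain convection. Over a conducting bottom we prove that every motion, whatever its amplitude and Prandtl number, dies out if the Marangoni and Biot numbers satisfy $\Ma\le\frac52(1+\Bi)$. Over an insulating bottom no disturbance is amplified if $\Ma\le\frac32\Bi$. Both results hold in a cylindrical cell of any size. The linear growth with $\Bi$ is optimal in the conducting case, since steady hexagons exist near $\Ma\approx32\,\Bi$. By contrast, the classical energy threshold stays bounded as $\Bi\to\infty$ at finite Prandtl number, and grows at most like $\Bi^{1/2}$ at infinite Prandtl number. The theory extends to evaporation limited by diffusion through a gas layer.
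\end{abstract}

\section{Introduction}

A volatile liquid needs no heater in order to convect. Evaporation draws latent heat from the free surface, surface tension amplifies the temperature differences along it, and the layer breaks into cells like those of B\'enard \cite{benard}. In the drying of films and coatings one wants to know when such cells can be present and when they must be gone.

Mancini and Maza \cite{mm} followed this process in a pure silicone oil, in both a conducting and an insulating container. As the layer thinned, thermals gave way to squares and then to hexagons, and all motion stopped at a threshold depth. They interpreted their observations with the model of Merkt and Bestehorn \cite{merkt}, in which evaporation acts as a large effective Biot number.

The later theory of this threshold is mostly linear and builds on Pearson's analysis \cite{pearson}. Haut and Colinet \cite{haut} reduced the gas phase to a wavenumber-dependent Biot number, and Chauvet et al.\ \cite{chauvet} confirmed the resulting thresholds for several liquids. For an insulating bottom, Doumenc et al.\ \cite{doumenc} computed the transient growth of small disturbances. At infinite Prandtl number and large $\Bi$ they found that it begins near $\Ma\simeq15\,\Bi$.

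A drying layer, however, reaches the threshold from above, with a flow of finite amplitude, and such flows can survive below the linear threshold \cite{scanlon,schatz}. To guarantee extinction one needs global stability. The available results come from the energy method. They are due to Davis \cite{davis} at finite Prandtl number, and to Hagstrom and Doering \cite{hd} and Fantuzzi and Wynn \cite{fw} at infinite Prandtl number. They fall further and further behind the linear threshold as $\Bi$ grows. In terms of the temperature drop across the liquid, the optimal energy value in \cite{fw} is $66.84$ against a linear value of $79.61$ at $\Bi=0$, and $821.6$ against $3304$ at $\Bi=100$. These results leave open whether strongly volatile liquids can convect at an arbitrarily small fraction of the linear threshold.

Here we show that they cannot. To our knowledge this is the first global stability criterion with the correct dependence on a large Biot number. The proof controls second derivatives of the temperature by the viscous dissipation, using the maximum principle and a Gagliardo--Nirenberg inequality \cite{nirenberg}. That idea is borrowed from work on Rayleigh--B\'enard convection \cite{ottoseis}. The new steps are its extension to an evaporating surface and its coupling to the thermocapillary work.

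\section{The model}

We use the one-layer description of \cite{pearson,doumenc}. The surface is flat, and the depth $d$ is constant on the diffusion time $d^2/\kappa$. Lengths and times are measured in units of $d$ and $d^2/\kappa$. Let $T_e$ be the surface temperature at which evaporative cooling balances the heat received from the gas, and let $T_e+\Delta T$ be the room temperature. We measure temperature from $T_e$ in units of $\Delta T$.

The liquid fills $\Omega=D\times(0,1)$. The section $D$ is either a smooth bounded convex domain, such as the disc used in \cite{mm}, or a periodic cell. The velocity $\uu=(\uu_h,w)$ and the temperature $T$ obey
\begin{equation}\label{eqs}
\Pra^{-1}(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla p=\nabla^2\uu,\qquad
\nabla\cdot\uu=0,\qquad
\partial_tT+\uu\cdot\nabla T=\nabla^2T .
\end{equation}
The velocity vanishes on the bottom and on the side wall, and the side wall is insulating. On the free surface $\Sigma=\{z=1\}$,
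\begin{equation}\label{bc}
w=0,\qquad \partial_z\uu_h=-\Ma\,\nabla_hT,\qquad \partial_zT+BT=0 .
\end{equation}
Here $\Ma=\gamma\,\Delta T\,d/(\mu\kappa)$, where $\gamma$ is minus the temperature derivative of the surface tension and $\mu$ is the dynamic viscosity. The operator $B$ multiplies a horizontal mode of wavenumber $k$ by $B(k)$. We consider three arrangements.

{\em (C) Conducting bottom.} The bottom stays at room temperature, $T=1$, and $B=\Bi=hd/\lambda>0$. Here $h$ is the effective heat transfer coefficient, latent heat included, and $\lambda$ is the conductivity of the liquid.

{\em (I) Insulating bottom.} Again $B=\Bi$, but $\partial_zT=0$ at $z=0$. No heat enters through the container.

{\em (G) Gas layer.} The bottom is as in (C), $D$ is periodic, and $B(k)=\alpha k\coth k\ell$ with $\ell\ge1$. This describes quasi-static diffusion across a gas layer of thickness $\ell$, in the spirit of \cite{haut}. The number $\alpha$ measures the volatility, and $B\to\alpha k$ for large $\ell$, as in \cite{chauvet}. Equivalently, $T$ is continued harmonically to $1<z<1+\ell$, with $T=0$ at the top and $\partial_zT(1^-)=\alpha\,\partial_zT(1^+)$.

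In (C) and (G) the motionless state is $T_0=1-gz$, with $g=B(0)/(1+B(0))$. In (I) it is the solution $T_0(z,t)$ of the heat equation that starts from $T_0=1$.

The initial velocity is any field of finite energy. The initial temperature is any $H^1$ function with values between $T_e$ and room temperature, equal to $1$ on a conducting bottom. By the maximum principle $0\le T\le1$ at all times. The disturbance $\theta=T-T_0$ therefore satisfies
\begin{equation}\label{theta}
|\theta|\le1,\qquad \partial_t\theta+\uu\cdot\nabla\theta+w\,\partial_zT_0=\nabla^2\theta ,
\end{equation}
with homogeneous boundary conditions. By a solution we mean a smooth one or, more generally, a Leray--Hopf weak solution that satisfies the kinetic energy inequality from time zero and from almost every later time.

With $\|\cdot\|$ the norm of $L^2(\Omega)$, we write
\[
U=\|\nabla\uu\|,\qquad H=\|\nabla^2\theta\|,\qquad
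E=\|\nabla\theta\|^2+\int_\Sigma\theta B\theta ,
\]
where $\nabla^2$ is the Laplacian. We denote the Hessian by $\nabla\nabla\theta$.

\section{Pattern dynamics}

The main result says when all patterns disappear.

\medskip\noindent{\bf Theorem 1.} {\em Let $0<\Pra\le\infty$ and $V=\Pra^{-1}\|\uu\|^2+\Lambda E$. The following statements hold for every solution and every admissible section $D$.

In (C), if $\Ma\le\frac52(1+\Bi)$ and $\Lambda=1.58$, then
\[
V(t)\le V(0)\,e^{-\min(1,\Pra)\,t/65}.
\]

In (I), if $\Ma\le\frac32\Bi$ and $\Lambda=0.72$, then
\[
V(t)+\frac1{100}\int_0^t(U^2+H^2)\,dt'\le V(0).
\]

In (G) there are absolute positive constants $c,c',\Lambda$ such that $\Ma\le c\alpha$ implies $V(t)\le V(0)\,e^{-c'\min(1,\Pra)t}$.}
\medskip

In (I) the layer eventually cools to $T_e$ and stops in any case. The content of the theorem is that $V(0)$ measures only the initial disturbance, so the heat stored in the layer cannot feed a burst of convection.

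The second result shows that Theorem 1 has the right order. Pearson's neutral curve \cite{pearson} is
\begin{equation}\label{neutral}
\Ma(k)=\frac{B(k)+k\coth k}{g\,I(k)},\qquad
I(k)=\frac{\sinh^3k-k^3\cosh k}{8k\sinh k\,(\sinh k\cosh k-k)} .
\end{equation}
Let $\Ma_L$ be its minimum. Since $1/I(3)=32.07\ldots$, we have $g\Ma_L\le32.1\,(B(3)+3.02)$.

\medskip\noindent{\bf Theorem 2.} {\em In (C) and (G), for every $\Pra$, a branch of steady hexagons bifurcates at $\Ma_L$ on a suitable periodic cell. For $\Pra=\infty$, whatever the value of $\Bi$ or of $(\alpha,\ell)$, the small hexagons with rising centres lie at $\Ma<\Ma_L$.}
\medskip

Theorem 2 is classical in substance \cite{scanlon}. We include a short proof that fixes the sign for all these surface laws at once.

Define the extinction threshold $\Ma_*$ as the largest number below which all solutions, on all periodic cells, tend to the motionless state. The two theorems give
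\begin{equation}\label{twosided}
\begin{aligned}
&\text{(C):}&& \tfrac52(1+\Bi)\le\Ma_*\le32.1\,(1+\Bi)(1+3.02/\Bi),\\
&\text{(G):}&& c\,\alpha\le\Ma_*\le388\,\alpha\qquad\text{when }\alpha\ge\ell .
\end{aligned}
\end{equation}

We prove Theorem 1 first for smooth solutions in (C) and (I), then in (G), and then for weak solutions. Let $\phi_j$ be the orthonormal eigenfunctions of $-\nabla_h^2$ on $D$, with Neumann or periodic conditions and eigenvalues $k_j^2$, where $k_0=0$. Write $F_j(z)=\int_DF\phi_j$. For a function $\zeta$ on $\Sigma$, put $|\zeta|_{1/2}^2=\sum_jk_j\zeta_j^2$. We drop the index of $k_j$ when only one mode is involved.

\medskip\noindent{\em The velocity.} Incompressibility gives $w_0=0$ and $w_j'=\int_D\uu_h\cdot\nabla_h\phi_j$. Also $w_j(0)=w_j'(0)=w_j(1)=0$. The fields $\nabla_h\phi_j/k_j$ are orthonormal, so Bessel's inequality bounds $\|\partial_z\uu_h\|$ from below. Moreover $\|\nabla_h\uu_h\|\ge\|\nabla_h\cdot\uu_h\|=\|\partial_zw\|$. Hence
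\[
U^2\ge\sum_{j\ge1}Q_j,\qquad Q_j=\int_0^1\left(k^{-2}w_j''^2+2w_j'^2+k^2w_j^2\right)dz .
\]
We bound $Q_j$ from below in three ways.

First, expanding the square gives
\[
0\le\int_0^1(w_j''-2kw_j'+k^2w_j)^2dz=k^2Q_j-2k\,w_j'(1)^2 .
\]
Since $\int_\Sigma\uu_h\cdot\nabla_h\zeta=\sum_jw_j'(1)\zeta_j$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{pair}
\Big|\int_\Sigma\uu_h\cdot\nabla_h\zeta\Big|\le\frac{U}{\sqrt2}\,|\zeta|_{1/2}.
\end{equation}
Second, $k^{-2}w_j''^2+k^2w_j^2\ge-2w_jw_j''$, so $Q_j\ge4\int w_j'^2$. Third, $\int w_j'^2\ge\pi^2\int w_j^2$ and $\int w_j''^2\ge x^4\int w_j^2$. Here $x=3.926\ldots$ is the first positive root of $\tan x=\tanh x$, which gives the lowest mode of a clamped--hinged beam. So $Q_j\ge(2x^2+2\pi^2)\int w_j^2\ge49\int w_j^2$. The last two bounds give
\begin{equation}\label{wbounds}
\|\partial_zw\|\le U/2,\qquad \|w\|\le U/7 .
\end{equation}

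Let $S$ be the symmetric part of $\nabla\uu$. We have $\int_\Omega\partial_iu_l\,\partial_lu_i=\oint(\uu\cdot\nabla\uu)\cdot\mathbf n=0$, so $\|S\|^2=U^2/2$. Since $S$ is traceless, $|\xi\cdot S\xi|\le\sqrt{2/3}\,|S||\xi|^2$ for every vector $\xi$. Therefore
\begin{equation}\label{strain}
\Big|\int_\Omega\nabla\theta\cdot S\nabla\theta\Big|\le\frac U{\sqrt3}\,\|\nabla\theta\|_{L^4}^2 .
\end{equation}

\medskip\noindent{\em The surface temperature.} Let $\chi=\sinh kz/\sinh k$ for a conducting bottom (with $\chi=z$ if $k=0$), and $\chi=\cosh kz/\cosh k$ for an insulating one. Green's formula and the boundary conditions give
\begin{equation}\label{green}
\big(B(k)+\chi'(1)\big)\,\theta_j(1)=-\int_0^1\chi\,(\nabla^2\theta)_j\,dz .
\end{equation}
For a conducting bottom, $\chi'(1)\ge1$ and $2k\int\chi^2=\coth k-k/\sinh^2k\le1$. For an insulating bottom, $\chi'(1)\ge0$ and $2k\int\chi^2=\tanh k+k/\cosh^2k$. The maximum of the last function equals the root of $k\tanh k=1$, which is less than $6/5$. Thus
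\[
|\theta|_{1/2}^2\le\frac{H^2}{2(1+\Bi)^2}\ \text{ in (C)},\qquad
|\theta|_{1/2}^2\le\frac{3H^2}{5\,\Bi^2}\ \text{ in (I)}.
\]
This is where a full power of $\Bi$ is gained. The kinetic energy balance and (\ref{pair}) now give
\begin{equation}\label{kin}
\frac1{2\Pra}\frac{d}{dt}\|\uu\|^2=-U^2-\Ma\int_\Sigma\uu_h\cdot\nabla_h\theta\le-U^2+mUH ,
\end{equation}
with $m=\Ma/(2+2\Bi)$ in (C) and $m=\sqrt{3/10}\,\Ma/\Bi$ in (I).

\medskip\noindent{\em The advection of heat.} Multiplying (\ref{theta}) by $-\nabla^2\theta$ and integrating by parts, we obtain
\begin{equation}\label{Ebal}
\frac12\frac{dE}{dt}=-H^2+\int_\Omega w\,\partial_zT_0\,\nabla^2\theta+N,
\end{equation}
\begin{equation}\label{N}
N=\int_\Omega(\uu\cdot\nabla\theta)\nabla^2\theta
=-\int_\Omega\nabla\theta\cdot S\nabla\theta-\int_\Sigma(\uu_h\cdot\nabla_h\theta)\,B\theta .
\end{equation}
Both terms of $N$ are cubic, and the second carries the large factor $\Bi$. We show that nevertheless $|N|$ is bounded by an absolute constant times $UH$.

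First note that
\begin{equation}\label{hess}
\|\nabla\nabla\theta\|\le H .
\end{equation}
Indeed, $H^2=\|\nabla_h^2\theta\|^2+\|\partial_z^2\theta\|^2+2\int\nabla_h^2\theta\,\partial_z^2\theta$. The last integral equals
\[
\sum_jk_j^2\Big(\int_0^1\theta_j'^2+B(k_j)\theta_j(1)^2\Big)\ge\|\nabla_h\partial_z\theta\|^2 .
\]
Also $\|\nabla_h\nabla_h\theta\|\le\|\nabla_h^2\theta\|$ on a periodic cell, and on a convex domain with Neumann conditions \cite{grisvard}. This proves (\ref{hess}).

Next take $0<b<\pi/2$ and $f=b^{-1}\tan b\theta$. This function is bounded because $|\theta|\le1$. It satisfies $df/d\theta=1+b^2f^2$ and $\theta f\ge\theta^2$. Apply the divergence theorem to $f|\nabla\theta|^2\nabla\theta$. Only $\Sigma$ contributes a boundary term, and we find
\begin{align*}
\int_\Omega(1+b^2f^2)|\nabla\theta|^4+\Bi\int_\Sigma\theta f|\nabla\theta|^2
&\le\int_\Omega|f||\nabla\theta|^2\big(|\nabla^2\theta|+2|\nabla\nabla\theta|\big)\\
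&\le b^2\int_\Omega f^2|\nabla\theta|^4+\frac{9H^2}{4b^2}.
\end{align*}
The terms in $f^2$ cancel. Letting $b\to\pi/2$ gives
\begin{equation}\label{GN}
\|\nabla\theta\|_{L^4}^4+G\le\frac{9}{\pi^2}H^2,\qquad G=\Bi\int_\Sigma\theta^2|\nabla\theta|^2 .
\end{equation}

The surface integral $G$ is exactly what is needed to control the second term of $N$. We have $\Bi^2k\le\frac14\Bi\,k^2+\Bi^3$, and $\partial_z\theta=-\Bi\,\theta$ on $\Sigma$. Hence
\[
\Bi^2|\theta^2|_{1/2}^2\le\Bi\int_\Sigma\theta^2\big(|\nabla_h\theta|^2+\Bi^2\theta^2\big)=G .
\]
The second term of $N$ is $-\frac12\Bi\int_\Sigma\uu_h\cdot\nabla_h(\theta^2)$. By (\ref{pair}) its modulus is at most $U\sqrt{G/8}$. Combining this with (\ref{strain}), the Cauchy--Schwarz inequality and (\ref{GN}), we get
\begin{equation}\label{Nbound}
|N|\le\Big(\frac13+\frac18\Big)^{1/2}\frac3\pi\,UH<0.6465\,UH .
\end{equation}

\medskip\noindent{\em The gradient of the motionless state.} In (C) and (G), eq.~(\ref{wbounds}) gives $\|w\,\partial_zT_0\|\le U/7$.

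In (I), put $s=1-z$ and compare $T_0$ with the solution for infinite depth,
\[
T_\infty(s,t)=\int_0^\infty\Bi\,e^{-\Bi\,y}\,\mathrm{erf}\Big(\frac{s+y}{2\sqrt t}\Big)dy .
\]
This has the same initial value and surface condition, and $\partial_sT_\infty>0$ at $s=1$. It is therefore a supersolution, and $0\le T_0\le T_\infty$. The bounded functions $\partial_sT_0$ and $\partial_sT_\infty$ solve the heat equation and vanish initially. They are ordered at $s=0$ by the surface condition, and at $s=1$ because $\partial_sT_0=0$ there. By the maximum principle,
\[
0\le\partial_sT_0\le\partial_sT_\infty\le\frac{e^{-s^2/4t}}{\sqrt{\pi t}}\le\frac1s\sqrt{\frac2{\pi e}}<\frac1{2s}.
\]
Hardy's inequality $\|w/s\|\le2\|\partial_zw\|$ and (\ref{wbounds}) then give $\|w\,\partial_zT_0\|\le U/2$.

\medskip\noindent{\em Decay.} We have shown that $\frac12\,dE/dt\le-H^2+nUH$, with $n=0.79$ in (C) and $n=1.147$ in (I). Young's inequality turns this and (\ref{kin}) into
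\begin{equation}\label{loop}
\frac1{\Pra}\frac d{dt}\|\uu\|^2\le-U^2+m^2H^2,\qquad \frac{dE}{dt}\le-H^2+n^2U^2 .
\end{equation}
It follows that
\begin{equation}\label{lyap}
\frac{dV}{dt}\le-(1-\Lambda n^2)U^2-(\Lambda-m^2)H^2 .
\end{equation}
The hypotheses give $m^2\le1.5625$ in (C) and $m^2\le0.675$ in (I). With the stated values of $\Lambda$, both coefficients in (\ref{lyap}) exceed $1/100$. This proves (I).

In (C), both $\uu$ and $\theta$ vanish on the bottom. So $U^2\ge(\pi^2/4)\|\uu\|^2$ and $H^2\ge(\pi^2/4)E$. The decay rate is then at least $\pi^2\min(1,\Pra)/632$, which exceeds $\min(1,\Pra)/65$.

\medskip\noindent{\em The gas layer.} In (G) only the bounds on the work and on $N$ change. Since $\chi\le z$, we have $\int\chi^2\le\min(1/3,1/2k)$. So (\ref{green}) gives
\begin{equation}\label{gastrace}
\sum_j(1+k_j)B(k_j)^2\theta_j(1)^2\le H^2 .
\end{equation}
As $B(k)\ge\alpha k$, it follows that $\|\nabla_h\theta\|_{L^2(\Sigma)}\le H/\alpha$. Also $\|\uu_h\|_{L^2(\Sigma)}\le U$. Hence (\ref{kin}) holds with $m=\Ma/\alpha$.

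Continue $\theta$ harmonically into the gas, where again $|\theta|\le1$. Reflect $\uu$ into $\Omega'=D\times(1,2)$, taking $\uu_h$ even and $w$ odd. The reflected field is solenoidal, has the same value of $U$, and vanishes at $z=2$. The integration by parts used in (\ref{N}), applied in $\Omega'$ where $\nabla^2\theta=0$, gives
\[
\int_\Sigma(\uu_h\cdot\nabla_h\theta)B\theta=\alpha\int_{\Omega'}\nabla\theta\cdot S\nabla\theta .
\]
By (\ref{strain}), therefore,
\[
|N|\le\frac U{\sqrt3}\Big(\|\nabla\theta\|^2_{L^4(\Omega)}+\alpha\|\nabla\theta\|^2_{L^4(\Omega')}\Big).
\]
On either slab we have, with an absolute constant $C$,
\begin{equation}\label{GNslab}
\|\nabla\theta\|_{L^4}^4\le C\,\|\theta\|_{L^\infty}^2\big(\|\nabla\theta\|_{L^2}^2+\|\nabla\nabla\theta\|_{L^2}^2\big).
\end{equation}
For horizontal derivatives this follows from $\int\theta_x^4=-3\int\theta\,\theta_x^2\theta_{xx}$. For the vertical derivative it is the Gagliardo--Nirenberg inequality \cite{nirenberg} on a unit interval, applied to $\theta$ minus its vertical mean and integrated over $D$.

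In $\Omega$, the bracket in (\ref{GNslab}) is at most $2H^2$, by (\ref{hess}) and $E\le4H^2/\pi^2$. In $\Omega'$ we have $\theta_j=\theta_j(1)\sinh k(1+\ell-z)/\sinh k\ell$, so that
\[
k|\theta_j|\le|\theta_j'|\le2\alpha^{-1}B(k)\,|\theta_j(1)|\,e^{-k(z-1)},\qquad \theta_j''=k^2\theta_j .
\]
By (\ref{gastrace}), the bracket there is at most $8H^2/\alpha^2$. Thus $|N|\le C'UH$, and (\ref{loop}) holds with the absolute constant $n=C'+1/7$. Taking $c=1/(2n)$ and $\Lambda=1/(2n^2)$ in (\ref{lyap}) proves (G).

\medskip\noindent{\em Weak solutions.} The velocity estimates hold for all admissible $H^1$ fields. The first inequality in (\ref{loop}) then follows, in integrated form, from the energy inequality once $H$ is known to be square integrable in time. It remains to justify the second inequality.

Start at time zero, or at a later time when $T\in H^1$. Approximate $\uu$ in $L^2_tH^1_x$ by smooth admissible fields $\uu^{(i)}$. This can be done by reflecting across $\Sigma$ and using the density of smooth solenoidal fields that vanish near rigid walls \cite{temam}. Let $T^{(i)}$ solve the heat equation with velocity $\uu^{(i)}$ and the same starting value. Then $0\le T^{(i)}\le1$. Parabolic regularity and (\ref{hess}) give $\theta^{(i)}\in L^2_tH^2_x$ and $\partial_t\theta^{(i)}\in L^2_tL^2_x$, which justifies (\ref{Ebal})--(\ref{GNslab}) for $\theta^{(i)}$.

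The difference $e=T^{(i)}-T$ obeys
\[
\frac12\frac d{dt}\|e\|^2+\|\nabla e\|^2\le\int_\Omega T^{(i)}(\uu^{(i)}-\uu)\cdot\nabla e\le\|\nabla e\|^2+\frac14\|\uu^{(i)}-\uu\|^2 .
\]
So $T^{(i)}\to T$ in $L^2$, uniformly on bounded time intervals. By weak lower semicontinuity, $\theta$ satisfies the second inequality in (\ref{loop}) in integrated form. Hence (\ref{lyap}) holds in integrated form from time zero and from almost every later time. Gronwall's lemma completes the proof of Theorem 1.

\medskip\noindent{\em The hexagons.} The curve (\ref{neutral}) diverges as $k\to0$ and as $k\to\infty$. Let $k$ be its largest minimizer. Choose three vectors $\mathbf k_i$ of length $k$ that sum to zero, and put $\varphi=\sum_i\cos\mathbf k_i\cdot\mathbf x$. We work with steady fields that have the periods and symmetries of $\varphi$.

In the linearized problem, a surface temperature $\varphi$ drives the flow $(W'\nabla_h\varphi/k^2,\,W\varphi)$. The profile $W$ solves
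\[
(\partial_z^2-k^2)^2W=0,\qquad W(0)=W'(0)=W(1)=0,\qquad W''(1)=-\Ma\,k^2 .
\]
Pearson's function is $I=\Ma^{-1}\int\chi W$. By (\ref{green}), the linear problem in each mode $k'$ reduces to multiplication by $1-\Ma/\Ma(k')$. The mean mode is invertible, and all other harmonics have $k'>k$. So the kernel at $\Ma_L$ is one-dimensional and the crossing is transversal. The Crandall--Rabinowitz theorem \cite{cr} gives a smooth branch
\[
\theta=A\,\Theta(z)\varphi+O(A^2),\qquad \Theta''-k^2\Theta=-gW,\quad\Theta(0)=0,\quad\Theta(1)=1,
\]
where $A$ is the coefficient of $\varphi$ in the surface temperature.

For $\Pra=\infty$ the velocity is exactly linear in $\theta$. The horizontal averages are $\langle\varphi^2\rangle=\langle\varphi^3\rangle=3/2$ and $\langle\varphi|\nabla_h\varphi|^2\rangle=k^2\langle\varphi^3\rangle/2$. Applying (\ref{green}) to the nonlinear equation gives
\[
\big(B(k)+k\coth k\big)\Big(1-\frac{\Ma}{\Ma_L}\Big)=-A\int_0^1\chi\Big(\frac12W'\Theta+W\Theta'\Big)dz+O(A^2).
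\]
After an integration by parts, the integral equals $\frac12\int W(\chi\Theta'-\chi'\Theta)$. The bracket vanishes at $z=0$ and has derivative $-g\chi W$. Therefore
\begin{equation}\label{sub}
1-\frac{\Ma}{\Ma_L}=\frac{gA}{2\,(B(k)+k\coth k)}\int_0^1W(z)\int_0^z\chi(y)W(y)\,dy\,dz+O(A^2).
\end{equation}

It remains to check that $W>0$ on $(0,1)$. The function $v=W''-k^2W$ solves $v''=k^2v$, so it has at most one zero, and $v(1)<0$. Also $W(z)=k^{-1}\int_0^z\sinh k(z-y)\,v(y)\,dy$. The condition $W(1)=0$ forces $v$ to change from positive to negative at some $z_0$. Then $W>0$ on $(0,z_0]$ by this formula, and on $(z_0,1)$ by the maximum principle. By (\ref{sub}), the hexagons with small $A>0$, whose centres are warm and rising, have $\Ma<\Ma_L$. This proves Theorem 2.

\section{Discussion}

It is useful to see why the classical method cannot give (\ref{twosided}). Consider an unbounded layer in case (C). The functional of Davis \cite{davis} is $\Pra^{-1}\|\uu\|^2+\beta\|\theta\|^2$. It is nonincreasing for all disturbances only if, for all admissible $\uu$ and $\theta$,
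\[
-\Ma\int_\Sigma\uu_h\cdot\nabla_h\theta+\beta g\int_\Omega w\theta\le U^2+\beta E .
\]
Take the short waves $\theta=e^{-ks}\cos kx$ and $w\propto s\,e^{-ks}\cos kx$, cut off near the bottom. As $k\to\infty$ they require $\Ma^2\le8\beta$. Temperatures that vanish on $\Sigma$ require $\beta g^2\le4\Ra_c$, where $\Ra_c=1100.65$ is the rigid--free Rayleigh threshold \cite{chandra}. So this functional never certifies more than
\[
g\Ma=\sqrt{32\,\Ra_c}<188,
\]
however large $\Bi$ is. Theorem 1 certifies $g\Ma=\frac52\Bi$. This passes the ceiling from $\Bi=76$ on and then grows without bound.

At infinite Prandtl number, the criterion of \cite{hd,fw} is $g\int w\theta\le E$, with $w$ determined by the surface temperature. The trial field $\theta=(\sin\pi z+\Bi^{-1/2}z)\cos x$ limits it to $g\Ma=O(\Bi^{1/2})$. In both cases the ratio of the linear threshold to the certified one diverges with $\Bi$. In (\ref{twosided}) the ratio of the two bounds tends to a number below $13$.

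The result has a simple meaning for a drying layer. Both $\Ma$ and $\Bi$ are proportional to $d$, so
\[
M=\frac{\Ma}{\Bi}=\frac{\gamma\,\Delta T\,\lambda}{\mu\kappa h}
\]
does not depend on the depth. Over a conducting bottom, thermocapillary convection cannot persist at {\em any} depth if $M\le5/2$. If $M>32.1$, every sufficiently deep layer is linearly unstable. Whether there is a threshold depth at all is thus decided, up to a fixed factor, by one number. The energy method cannot yield such a statement, since for every $M>0$ it fails in deep layers. Over an insulating bottom, the nonlinear condition $M\le3/2$ has the same scaling as the linear law $M\simeq15$ computed in \cite{doumenc}.

Deep layers also feel buoyancy, which can be included in case (C). Add $\Ra\,T\,\mathbf e_z$ to the momentum equation. Let $\Ra_E$ be the purely buoyant threshold of the same cell, that is, the best constant in $\Ra_E(\int w\theta)^2\le U^2E$. Put $\eta=g\Ra/\Ra_E$. Since $\frac12\frac d{dt}\|\theta\|^2=g\int w\theta-E$, we get
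\[
\frac12\frac d{dt}\Big(\frac{\|\uu\|^2}{\Pra}+\frac{\Ra}g\|\theta\|^2\Big)\le-(1-\eta)U^2+mUH .
\]
Dividing by $1-\eta$ and repeating the proof gives exponential decay whenever $\eta<1$ and $\Ma\le\frac52(1+\Bi)(1-\eta)$.

The theory has limits. The constants in Theorem 1 are not claimed to be sharp. At moderate Biot numbers the energy thresholds remain better, and at $\Pra=\infty$ this is still so at $\Bi=100$. In (G) the order is shown to be optimal only for $\alpha\ge\ell$, the regime that approaches a pure vapour. No Biot number was measured in \cite{mm}, so we make no numerical comparison with the threshold depth reported there. Nor do we address the square--hexagon transition or the small critical wavenumber seen in that experiment.

\section{Conclusions}

We have shown that the extinction of evaporative convection, observed in \cite{mm} for one liquid, is forced for flows of any amplitude and any Prandtl number once $\Ma$ falls below a constant times the Biot number. The criterion covers conducting and insulating containers and extends to diffusion-limited evaporation. Over a conducting bottom its order is optimal, because steady hexagons exist at a Marangoni number that is larger only by a bounded factor as $\Bi\to\infty$. The diverging gap between the energy and linear thresholds is therefore a defect of the classical energy functional, and finite-amplitude convection can occupy only a bounded range of the ratio $\Ma_L/\Ma$.

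\end{document}
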